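\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prob}[subsection]{Problem}
\newtheorem{definition}[subsection]{Definition}
\newenvironment{pf}{\medskip\noindent{\it Proof --- }}{\hfill$\Box$\par\bigbreak}

\begin{document}

\title[The linear programming bound for Type II codes and lattices]{The asymptotic linear programming bound for doubly even self-dual codes and even unimodular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic value of the linear programming bound for the minimum distance of doubly even self-dual binary codes, and for the minimum of even unimodular lattices. In both cases it is given by an obstacle problem in the complex plane. As a consequence, for large $n$ such a code of length $n$ has minimum distance at most $(0.16466+o(1))\,n$, and such a lattice of rank $n$ has minimum at most $(0.08330885+o(1))\,n$. This lowers the constants of Krasikov--Litsyn and of Rains. Linear programming cannot bring these two constants below $0.1645$ and $0.0833087$.
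\end{abstract}

\maketitle

\section{Introduction}

\subsection{A positivity problem}\label{pb}
Let $n$ be a positive multiple of $8$. We treat two cases in parallel, called (C) and (L) for codes and lattices. Each comes with two power series $f$ and $g$ in a variable $q$:
\begin{itemize}
\item[(C)] $f=1+14q+q^2$ and $g=q(1-q)^4$,
\item[(L)] $f=1+240\sum_{j\geq1}\sigma_3(j)q^j$ and $g=q\prod_{j\geq1}(1-q^j)^{24}$.
\end{itemize}
Set $J=f^3/g$, write $n=24N+8\ell$ with $\ell\in\{0,1,2\}$, and define
$$\mathcal M_n=\{\,f^\ell g^N Q(J)\ :\ Q\in\R[X],\ \deg Q\leq N\,\}.$$
In case (C), Gleason's theorem \cite{gleason} says that $\mathcal M_n$ contains the weight enumerator $\sum_x q^{{\rm wt}(x)/4}$ of every doubly even self-dual binary code of length $n$. In case (L), $\mathcal M_n$ is the space of modular forms of level $1$ and weight $n/2$ with real coefficients. It contains the theta series $\sum_x q^{x\cdot x/2}$ of every even unimodular lattice of rank $n$.

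Let ${\rm m}(n)$ be the largest integer $m$ for which some $W\in\mathcal M_n$ has the two following properties:
\begin{itemize}
\item[(a)] (gap) $W=1+O(q^m)$,
\item[(b)] (positivity) all the coefficients of $W$ are nonnegative.
\end{itemize}
A code as above has minimum distance at most $4\,{\rm m}(n)$, and a lattice as above has minimum at most $2\,{\rm m}(n)$. These are the {\it linear programming bounds}.

\begin{prob}\label{mainpb}
Determine the asymptotic behaviour of ${\rm m}(n)/n$.
\end{prob}

\subsection{Motivations and earlier work}
The question behind Problem \ref{mainpb} is how good a long self-dual code, or a unimodular lattice of large rank, can be. Averaging gives codes of relative distance $0.110\ldots$ \cite{mst}, and lattices of minimum about $n/(2\pi e)$ (Conway and Thompson, see \cite[Ch. II]{mh}). The best upper bounds that we know of all come from (a) and (b).

The inequality ${\rm m}(n)\leq N+1$ is due to Siegel \cite{siegel} in case (L), and to Mallows and Sloane \cite{ms} in case (C). It gives the constant $1/6$ for codes and $1/12$ for lattices. Mallows, Odlyzko and Sloane \cite{mos} proved that $N-{\rm m}(n)$ tends to infinity. Krasikov and Litsyn lowered the constant for codes, first to $0.166315$ in \cite{kl1}, and then in \cite{kl2} to
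$$\tfrac12(1-5^{-1/4})=0.16562\ldots$$
Rains \cite{rains} found another proof of this bound and extended it to many other families. For lattices he obtained $0.083321\ldots$. He also showed that the difference between these bounds and the optimum grows faster than $\sqrt n$. This left open whether the constants themselves are optimal. To our knowledge they have not been improved since.

\subsection{The main result}\label{parmain}
Define a function $b$ on $]0,1[$ and a radius $\rho$ by
$$
\begin{array}{lll}
{\rm (C)} & b(r)=24\,\log\dfrac{1+r^{1/4}}{\sqrt2}, & \rho=5^{-4},\\[3mm]
{\rm (L)} & b(r)=-12\,\log\dfrac{\log(1/r)}{2\pi}, & \rho=e^{-12},
\end{array}
$$
and set $V(q)=b(|q|)-\log|g(q)|$.

\begin{definition}\label{defadm}
A subharmonic function $u$ on $\C$ is {\rm admissible} if $u(J(q))\leq V(q)$ for $0<|q|\leq6\rho$.
\end{definition}

We shall see that there is a largest admissible function $U$, and a largest real number $\rho_*\in\,]0,6\rho]$ such that $U(J(\rho_*))=V(\rho_*)$. Set
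$$\theta_*=\rho_*\,b'(\rho_*).$$

\begin{thm}\label{main}
In both cases $24\,{\rm m}(n)/n$ tends to $\theta_*$ as $n\to\infty$. Moreover,
$$
\begin{array}{ll}
0.987\leq\theta_*\leq0.98796 & \text{in case {\rm (C)}},\\[1mm]
0.9997044\leq\theta_*\leq0.9997062 & \text{in case {\rm (L)}}.
\end{array}
$$
\end{thm}

\begin{cor}\label{maincor}
As $n\to\infty$:
\begin{itemize}
\item[(i)] every doubly even self-dual binary code of length $n$ has minimum distance at most $(0.16466+o(1))\,n$,
\item[(ii)] every even unimodular lattice of rank $n$ contains a nonzero vector $x$ with $x\cdot x\leq(0.08330885+o(1))\,n$.
\end{itemize}
\end{cor}

The table below compares the constants. The gain over the classical values $1/6$ and $1/12$ is nearly doubled.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & codes & lattices\\ \hline
Mallows--Sloane, Siegel & $0.16666\ldots$ & $0.083333\ldots$\\ \hline
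Krasikov--Litsyn, Rains & $0.16562\ldots$ & $0.083321\ldots$\\ \hline
Corollary \ref{maincor} & $0.16466$ & $0.08330885$\\ \hline
(a) and (b) cannot give less than & $0.1645$ & $0.0833087$\\ \hline
\end{tabular}
\end{center}
\medskip

Theorem \ref{main} solves Problem \ref{mainpb}. It does not determine the best possible codes or lattices, as the series $W$ that we construct are not claimed to come from any. We do not treat singly even codes or odd lattices, which are covered in \cite{rains}. The result is asymptotic, and it does not shrink the finite range of $n$ in which extremal codes and lattices might exist.

\subsection{Methods and proofs}
The earlier bounds come from explicit linear relations between the coefficients of $W$. We compare $W$ instead with the average weight enumerator, or the Eisenstein series, $E\in\mathcal M_n$. The value of $E-1$ at $r$ is roughly $e^{nb(r)/24}$. Positivity bounds $W-E$ on each circle $|q|=r$. Now $W-E$ is essentially a polynomial in $J$, so this bound improves by itself wherever $U\circ J<V$. At such a real point $W-1$ has to be very close to $E-1$, which a long gap forbids. This gives the upper bound (Section \ref{secupper}).

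For the lower bound we remove the first coefficients of $E$ with a cusp form, built by solving a $\bar\partial$-equation (Section \ref{seclower}). This requires $U\circ J=V$ on a whole disc, whereas the upper bound only involves the real axis. A reflection argument shows that the two thresholds agree (Section \ref{secobstacle}). The numerical bounds on $\theta_*$ are proved in Section \ref{secnum}, and can be checked with a pocket calculator.

The analytic tools are classical. Bounding weighted polynomials by a largest subharmonic minorant is a basic principle of the theory of external fields \cite{st}. Its combination with H\"ormander's estimate is familiar from the study of Bergman kernels, see for instance \cite{berman}. The reflection argument is a form of polarization \cite{bs}. The idea of comparing a self-dual code of large distance with the binomial distribution is already in the work of Krasikov and Litsyn.

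\section{Preliminary estimates}

\subsection{The setting}\label{setting}
We put $\nu=n/24$. A dot denotes the operator $r\,d/dr$. We have
$$
\begin{array}{lll}
{\rm (C)} & \dot b=\dfrac{6y}{1+y},\quad \ddot b=\dfrac{3y}{2(1+y)^2}, & \text{where } y=r^{1/4},\\[3mm]
{\rm (L)} & \dot b=\dfrac{12}{\log(1/r)},\quad \ddot b=\dfrac{12}{\log^2(1/r)}. &
\end{array}
$$
The functions $\dot b$ and $\ddot b$ are positive and increasing on $]0,1[$. Moreover $\dot b$ tends to $0$ at $0$, and $\dot b(\rho)=1$. Write
$$V(q)=\beta(|q|)+\Re\gamma(q),\qquad \beta(r)=b(r)-\log r,\qquad \gamma=-\log(g/q)=\sum_{k\geq1}\gamma_kq^k .$$
The function $\beta$ is convex in $\log r$, with minimum $\beta_0=\beta(\rho)$. The coefficient $\gamma_k$ is $4/k$ in case (C) and $24\,\sigma_1(k)/k$ in case (L). We set
$$a=\gamma_1,\qquad \eps=a\rho,\qquad M=\beta_0+1.01\,\eps .$$
Thus $\eps=0.0064$ in case (C) and $\eps=0.00014746\ldots$ in case (L). In both cases $0\leq\gamma_k\leq ak$, and
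\begin{equation}\label{basic}
\gamma(r)\leq1.02\,ar\ \text{ for } r\leq6\rho,\qquad \ddot b(\rho)\geq32\,\eps,\qquad \ddot b(\rho/2)\geq28\,\eps .
\end{equation}

The expansion $J=q^{-1}+\sum_{k\geq0}c_kq^k$ has nonnegative coefficients. It starts with $q^{-1}+46+769q+5632q^2$ in case (C), and with $q^{-1}+744+196884q$ in case (L). The first positive zero of $J'$ is $17-12\sqrt2$ in case (C) and $e^{-2\pi}$ in case (L). Both exceed $18\rho$. Hence $\sum_k kc_kr^{k-1}<r^{-2}$ for $r=18\rho$, and $J$ is injective on $0<|q|\leq18\rho$. For $r\leq18\rho$ we set
$$\Omega(r)=\C\smallsetminus J(\{0<|q|\leq r\}).$$
This is a bounded Jordan domain. Its boundary is the image of the circle $|q|=r$, and it contains $J(q)$ whenever $r<|q|\leq18\rho$.

Finally, the relation $f^3=gJ$ shows that any $S=f^\ell g^NQ(J)$ satisfies
\begin{equation}\label{modulus}
|S|=|g|^{\nu}\,|J|^{\ell/3}\,|Q(J)| .
\end{equation}

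\begin{lemma}\label{lemV}
We have
\begin{itemize}
\item[(i)] $V(q)\geq\beta_0-1.1\,\eps$ for $0<|q|\leq6\rho$,
\item[(ii)] $V(q)\leq M$ for $|q|=\rho$,
\item[(iii)] $V(q)\geq\beta_0+1.5\,\eps$ for $2\rho\leq|q|\leq6\rho$.
\end{itemize}
\end{lemma}

\begin{pf}
For $|q|\leq\rho$ we have $|\gamma(q)|\leq\eps/(1-\rho)^2\leq1.01\,\eps$. This proves (ii), and (i) in that range. For $|q|=\rho e^\xi$ with $0\leq\xi\leq\log6$, the estimates \eqref{basic} give
$$V(q)-\beta_0\geq\eps\,(16\xi^2-1.02\,e^\xi).$$
If $\xi\geq\log2$, the bracket is at least $16\log^22-6.12>1.5$. If $\xi\leq\log2$, then $e^\xi\leq1+1.5\,\xi$ and the bracket is at least $-1.1$.
\end{pf}

\subsection{The average series}
In case (C), the average weight enumerator of the doubly even self-dual codes of length $n$ is, by \cite{mst},
$$E=1+q^{n/4}+\frac1{2^{n/2-2}+1}\sum_{0<j<n/4}\binom n{4j}q^j .$$
In case (L) we take the Eisenstein series of weight $k=n/2$,
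$$E=1+\frac{(2\pi)^k}{\zeta(k)(k-1)!}\sum_{j\geq1}\sigma_{k-1}(j)q^j .$$
In both cases $E\in\mathcal M_n$. We write $E=1+B$ and $B=\sum_{j\geq1}B_jq^j$, so that $B_j\geq0$.

\begin{lemma}\label{lemB}
For $n$ large enough and $0<r<1$:
\begin{itemize}
\item[(i)] $B(r)\leq n\,e^{\nu b(r)}$,
\item[(ii)] if $j=\nu\,\dot b(r)$ is an integer, then $B_jr^j\geq e^{\nu b(r)}/(n+j)$.
\end{itemize}
In particular, $\nu^{-1}\log B(r)$ tends to $b(r)$ for each fixed $r$.
\end{lemma}

\begin{pf}
In case (C) we have $e^{\nu b(r)}=2^{-n/2}(1+y)^n$, and clearly $B(r)\leq5\,e^{\nu b(r)}$. In (ii) we have $4j=ny/(1+y)$, so that $\binom n{4j}y^{4j}$ is the largest of the $n+1$ terms of $(1+y)^n$.

In case (L) write $r=e^{-2\pi y}$, so that $e^{\nu b(r)}=y^{-k}$. The function $x^{k-1}e^{-2\pi xy}$ is unimodal. Its sum over the positive integers is thus at most its integral plus its largest term, hence at most
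$$(2\pi y)^{-k}\big((k-1)!+k^ke^{-k}\big).$$
As $\sigma_{k-1}(j)\leq\zeta(k-1)j^{k-1}$, Stirling's formula gives (i). In (ii) we have $2\pi jy=k$, so
$$B_jr^j\geq\frac{y^{-k}}j\cdot\frac{k^ke^{-k}}{\zeta(k)(k-1)!}\geq\frac{y^{-k}}j$$
for $k$ large.

For the last assertion, apply (ii) with $j=\lfloor\nu\dot b(r)\rfloor$. The corresponding radius tends to $r$.
\end{pf}

\section{The obstacle problem}\label{secobstacle}

\subsection{The envelope}\label{envelope}
We shall use the gluing lemma \cite[Thm. 2.4.5]{ransford} several times. Let $u$ be subharmonic on $\C$, let $v$ be subharmonic on an open set $O$, and assume that $\limsup_{z\to z_0}v(z)\leq u(z_0)$ for every $z_0\in\partial O$. Then the function equal to $\max(u,v)$ on $O$ and to $u$ elsewhere is subharmonic.

By Lemma \ref{lemV} (i), the constant $\beta_0-1.1\,\eps$ is admissible. By Lemma \ref{lemV} (ii) and the maximum principle, every admissible function is at most $M$ on $\Omega(\rho)$. The admissible functions are thus locally uniformly bounded above, and the upper semicontinuous regularization $U$ of their supremum is subharmonic. It is admissible, since $V$ is continuous and exceeds $M$ near $|q|=6\rho$. So $U$ is the largest admissible function. We have $U(\bar z)=U(z)$ and
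\begin{equation}\label{osc}
\beta_0-1.1\,\eps\leq U\leq M\quad\text{on }\Omega(\rho).
\end{equation}
Moreover, $U$ is harmonic on $\Omega(2\rho)$. Indeed, its Poisson modification on a closed disc of $\Omega(2\rho)$ is at most $M$ on that disc, hence is admissible by Lemma \ref{lemV} (iii).

For $0<|q|\leq6\rho$ we set
$$w(q)=V(q)-U(J(q)).$$
This function is nonnegative and lower semicontinuous, and it is positive for $|q|\geq2\rho$. We define $\rho_*$ as the largest positive real zero of $w$. Proposition \ref{numlow} will show that there is such a zero; its proof does not use the rest of this section.

\begin{prop}\label{disc}
We have $w(q)\leq w(|q|)$ for $0<|q|<6\rho$, and $w$ vanishes on the whole of $0<|q|\leq\rho_*$.
\end{prop}

\begin{pf}
Put $\sigma=U\circ J+\log|g|$, so that $w(q)=b(|q|)-\sigma(q)$. We first show that the even function $\varphi\mapsto\sigma(6\rho e^{i\varphi})$ is nondecreasing on $[0,\pi]$.

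The function $U\circ J$ is harmonic on $2\rho<|q|<18\rho$. Write it as $\sum_{k\geq0}a_k(r)\cos k\varphi$. By \eqref{osc} its oscillation is at most $2.11\,\eps$, so that $|a_k(r)|\leq\frac2\pi\cdot2.11\,\eps$ for $k\geq1$. Each of these $a_k$ is a combination of $r^k$ and $r^{-k}$, whence
$$(t^k+t^{-k})\,a_k(6\rho)=a_k(6\rho t)+a_k(6\rho/t)\qquad(1<t<3).$$
Letting $t\to3$ we get $|a_k(6\rho)|\leq2.7\,\eps\,3^{-k}$. Now $|\sin k\varphi|\leq k\sin\varphi$ on $[0,\pi]$, and $\sum_kk^23^{-k}=3/2$. On the circle $|q|=6\rho$ we therefore have
$$\Big|\frac{\partial}{\partial\varphi}\,U\circ J\Big|\leq4.1\,\eps\sin\varphi .$$
On the same circle,
$$\frac{\partial}{\partial\varphi}\log|g|=\sum_{k\geq1}k\gamma_k(6\rho)^k\sin k\varphi\geq6\eps\Big(1-\sum_{k\geq2}k^3(6\rho)^{k-1}\Big)\sin\varphi\geq5.5\,\eps\sin\varphi .$$
This proves the monotonicity.

Fix $\varphi_0\in\,]0,\pi]$. Consider the reflection $\iota(q)=e^{i\varphi_0}\bar q$ and the half-disc
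$$H=\{\,0<|q|<6\rho,\ \ \varphi_0/2<\arg q<\varphi_0/2+\pi\,\}.$$
On the diameter of $H$ we have $\sigma\circ\iota=\sigma$. If $q$ is on the arc of $H$, then $\iota(q)$ is at least as close to $6\rho$ as $q$ is, so $\sigma(\iota(q))\leq\sigma(q)$. Replace $\sigma$ by $\max(\sigma,\sigma\circ\iota)$ on $H$, and modify $U$ accordingly on $J(H)$. The new function is subharmonic by the gluing lemma. It is admissible because the bound $\sigma(q)\leq b(|q|)$ is radial. Hence it equals $U$, that is, $\sigma\circ\iota\leq\sigma$ on $H$. At $q=re^{i\varphi_0}$ this reads $w(q)\leq w(r)$. As $w(\bar q)=w(q)$, the first assertion follows.

In particular $w$ vanishes on the circle $|q|=\rho_*$. The function $V$ is subharmonic, since $b$ is convex in $\log r$. By the gluing lemma we may replace $U$ by $V\circ J^{-1}$ on the image of $0<|q|<\rho_*$. The result is admissible, hence equal to $U$.
\end{pf}

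\section{Numerical bounds for $\theta_*$}\label{secnum}

\subsection{Two small quantities}\label{small}
Set
$$\lambda(r)=\sum_{k\geq1}c_kr^{k+1}=rJ(r)-1-c_0r,\qquad \Lambda(r)=\sum_{k\geq1}k^2c_kr^{k+1}=r\ddot J(r)-1 .$$
The functions $\lambda(r)/r^2$ and $\Lambda(r)$ are increasing. Direct evaluation shows that $\Lambda(\rho)$ and $\lambda(2\rho)/4$ are both less than $0.0021$ in case (C), and less than $10^{-5}$ in case (L). In particular $\lambda(\rho)\leq\eps/3$.

\begin{prop}\label{numlow}
The function $w$ has a positive real zero $r$ with $\dot b(r)\geq0.987$ in case {\rm (C)}, and with $\dot b(r)\geq0.9997044$ in case {\rm (L)}.
\end{prop}

\begin{pf}
Put $\eta=0.016$ in case (C) and $\eta=0.001$ in case (L). Set $c=(1+\eta)a\rho^2$. We claim that
\begin{equation}\label{slack}
2\ddot\gamma(r)-ar+c\lambda(r)/r\leq(1+\eta)\,ar\qquad(0<r\leq2\rho).
\end{equation}
The left-hand side divided by $ar$ is increasing, so it is enough to take $r=2\rho$. In case (C), where $\ddot\gamma=4r/(1-r)^2$, the quotient is then less than $1.0129+0.0022$. In case (L) it is less than $1.0003$. This proves \eqref{slack}, which implies $\gamma(r)\leq\ddot\gamma(r)\leq(1+\eta)ar$ in the same range.

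On the annulus $\rho/2\leq|q|\leq6\rho$, consider
$$\Phi(q)=V(q)-c\,\Re\,(J(q)-c_0).$$
For real $r$ we have $\Phi(r)=\beta(r)+\gamma(r)-c(1+\lambda(r))/r$. In particular $\Phi(\rho)\leq\beta_0$.

\smallskip
{\it Step 1: $\Phi$ attains its minimum at a positive real point.} Let $q=re^{i\varphi}$. Assume first $r\geq2\rho$. Then $c|J(q)-c_0|$ is at most its maximum on the circle of radius $2\rho$, which is less than $0.6\,\eps$. So $\Phi(q)>\Phi(\rho)$ by Lemma \ref{lemV} (iii).

Assume now $r\leq2\rho$. From $0\leq1-\cos k\varphi\leq k^2(1-\cos\varphi)$ we get
$$\Phi(q)-\Phi(r)\geq(1-\cos\varphi)\,\big(c/r-\ddot\gamma(r)\big).$$
If $c/r\geq\ddot\gamma(r)$, then $\Phi(q)\geq\Phi(r)$. Otherwise $r>\rho$, and $r'=\rho^2/r$ lies in $[\rho/2,\rho]$. We have $\beta(r)\geq\beta(r')$, because $\dot\beta(\rho)=0$ and $\ddot\beta$ is increasing. Using $\gamma(r)\geq ar$ and \eqref{slack}, we find
\begin{align*}
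\Phi(q)&\geq\Phi(r)+2c/r-2\ddot\gamma(r)\geq\beta(r)+c/r-(1+\eta)ar\\
&=\beta(r)+(1+\eta)ar'-c/r'\geq\Phi(r').
\end{align*}
This proves the claim. Let $r_{\min}>0$ be a real point where $\Phi$ is minimal.

\smallskip
{\it Step 2: $w(r_{\min})=0$.} The harmonic function $L(z)=\Phi(r_{\min})+c\,\Re(z-c_0)$ satisfies $L\circ J\leq V$ on the annulus, with equality at $r_{\min}$. We glue it to
$$u_0(z)=\beta(\rho/2)-1.5\,\eps+t\,\log\big(\tfrac\rho2|z-c_0|\big),\qquad t=-\dot\beta(\rho/2)\in\,]0,1[ .$$
For $|q|=r\leq\rho$, the convexity of $\beta$ and the bound $\lambda(r)\leq\eps/3$ give
$$u_0(J(q))\leq\beta(r)-1.1\,\eps\leq V(q).$$
By the maximum principle, $u_0\leq\beta_0-1.1\,\eps$ on $\Omega(\rho)$. So $u_0$ is admissible.

By \eqref{basic} we have $\beta(\rho/2)-\beta_0\geq14\,\eps\log^22>6\eps$. On the circle $|q|=\rho/2$ it follows that $u_0\circ J\geq\beta_0+4\eps$, whereas $L\circ J\leq\beta_0+2.1\,\eps$. The function equal to $\max(u_0,L)$ on $\Omega(\rho/2)$ and to $u_0$ elsewhere is therefore admissible. Its value at $J(r_{\min})$ is $V(r_{\min})$.

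\smallskip
{\it Step 3: location of $r_{\min}$.} We have $\dot\Phi(r)\leq\dot b(r)-1+\dot\gamma(r)+c/r$. The right-hand side is increasing on $[\rho/2,\rho]$, since $\ddot b\geq28\,\eps>c/r$ there. It is negative at the following point $r$:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\dot b(r)$ & $r$ & $\dot\gamma(r)+c/r$ & $1-\dot b(r)$\\ \hline
(C) & $0.987$ & $1.5027\ldots\times10^{-3}$ & $<0.01295$ & $0.013$\\ \hline
(L) & $0.9997044$ & $6.122\ldots\times10^{-6}$ & $<0.0002952$ & $0.0002956$\\ \hline
\end{tabular}
\end{center}
Hence $\Phi$ decreases on $[\rho/2,r]$, and $r_{\min}\geq r$.
\end{pf}

\begin{prop}\label{numup}
For $0<r<\rho_*$ we have
\begin{equation}\label{crease}
1-\dot b(r)\geq\frac{2ar}{1+\Lambda(r)} .
\end{equation}
Consequently $\theta_*\leq0.98796$ in case {\rm (C)}, and $\theta_*\leq0.9997062$ in case {\rm (L)}. In particular $\rho_*<\rho$.
\end{prop}

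\begin{pf}
Write $\Lambda=\Lambda(r)$. For $q=re^{i\varphi}$ we have
$$V(q)\leq V(r)-ar\,(1-\cos\varphi),\qquad \Re J(q)\geq J(r)-\frac{1+\Lambda}r\,(1-\cos\varphi).$$
Set $c=ar^2/(1+\Lambda)$. The inequality $U(z)\leq V(r)+c\,(\Re z-J(r))$ then holds on the boundary of $\Omega(r)$, hence on $\Omega(r)$. By Proposition \ref{disc}, we get
$$V(r')\leq V(r)+c\,(J(r')-J(r))\qquad(r<r'\leq\rho_*).$$
So $\dot V(r)\leq c\,\dot J(r)$. As $\dot V(r)\geq\dot b(r)-1+ar$ and $\dot J(r)\leq-(1-\Lambda)/r$, we obtain \eqref{crease}.

By \S\ref{small}, this inequality fails at the following points, which are thus $\geq\rho_*$:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\dot b(r)$ & $r$ & $2ar/(1+\Lambda)$ & $1-\dot b(r)$\\ \hline
(C) & $0.98796$ & $1.5097\ldots\times10^{-3}$ & $>0.01205$ & $0.01204$\\ \hline
(L) & $0.9997062$ & $6.1225\ldots\times10^{-6}$ & $>0.00029387$ & $0.0002938$\\ \hline
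\end{tabular}
\end{center}
\end{pf}

\subsection{A comparison with the bound of Krasikov and Litsyn}
To first order, \eqref{crease} says that $\dot b\leq1-2\dot\gamma$. In case (C), the equation $\dot b=1-\dot\gamma$ reads $(1+y)^4=5(1-y)^4$. Its solution satisfies $\dot b/6=(1-5^{-1/4})/2$, which is the constant of \cite{kl2}. The factor $2$ explains why the gain is nearly doubled.

\section{The upper bound}\label{secupper}

\begin{prop}\label{upper}
We have $\limsup\,{\rm m}(n)/\nu\leq\theta_*$.
\end{prop}

\begin{pf}
Let $\theta>\theta_*$. Assume that for infinitely many $n$ there is a $W=1+h$ in $\mathcal M_n$, with $h=\sum_{j\geq\theta\nu}h_jq^j$ and $h_j\geq0$. Choose radii $\rho_*<r_1<r_2<6\rho$ with $\dot b(r_2)<\theta$. The function $w$ is positive and lower semicontinuous on $[r_1,6\rho]$, so it is bounded below there by some $w_0>0$. Define
$$F(r)=h(r)\,e^{-\nu b(r)}=\big(h(r)\,r^{-\theta\nu}\big)\cdot e^{\nu(\theta\log r-b(r))}.$$
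The first factor is nondecreasing, and $\theta\log r-b(r)$ is strictly increasing on $]0,r_2]$. So the maximum $A$ of $F$ on $]0,6\rho]$ is attained in $[r_2,6\rho]$. Moreover
\begin{equation}\label{Fsmall}
F(r_1)\leq A\,e^{-\kappa\nu}
\end{equation}
for some $\kappa>0$ independent of $n$.

Consider $S=W-E=h-B$, and write $S=f^\ell g^NQ(J)$. By positivity and Lemma \ref{lemB} (i),
$$|S(q)|\leq h(|q|)+B(|q|)\leq(A+n)\,e^{\nu b(|q|)}\qquad(0<|q|\leq6\rho).$$
In view of \eqref{modulus}, either $Q=0$ or the function
$$z\mapsto\frac1\nu\,\log\frac{|z|^{\ell/3}\,|Q(z)|}{A+n}$$
is admissible, hence at most $U$. In both cases
$$|S(q)|\leq(A+n)\,e^{\nu(b(|q|)-w(q))}.$$
For $r_1\leq r\leq6\rho$ this gives
\begin{equation}\label{close}
\big|F(r)-B(r)\,e^{-\nu b(r)}\big|\leq(A+n)\,e^{-\nu w_0}.
\end{equation}

Apply \eqref{close} at a point where $F=A$. We get $A\leq n+(A+n)e^{-\nu w_0}$, so $A\leq3n$ for $n$ large. Apply it next at $r_1$. Together with \eqref{Fsmall}, it shows that
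$$B(r_1)\,e^{-\nu b(r_1)}\leq3n\,e^{-\kappa\nu}+4n\,e^{-\nu w_0}.$$
This contradicts the last assertion of Lemma \ref{lemB}.
\end{pf}

Corollary \ref{maincor} follows from Propositions \ref{numup} and \ref{upper}, since $4\,{\rm m}(n)/n={\rm m}(n)/(6\nu)$ and $2\,{\rm m}(n)/n={\rm m}(n)/(12\nu)$.

\section{The lower bound}\label{seclower}

\subsection{The setting}
Fix $0<\theta<\theta_*$. We shall construct, for every large $n$, a $W\in\mathcal M_n$ with constant term $1$, with nonnegative coefficients, and with $W_j=0$ for $1\leq j\leq\theta\nu$. The letter $C$ denotes constants that do not depend on $n$.

Choose radii $r_0<r_1<r_2<r_3<r_4<\rho_*$ with $\dot b(r_0)=\theta$. Put
$$\theta'=\dot b(r_3)>\theta,\qquad \alpha=b(r_1)-b(r_0)-\theta\log(r_1/r_0)>0 .$$
The part of $E$ to be removed is $T=\sum_{j\leq\theta\nu}B_jq^j$. For $|q|\geq r_1$, Lemma \ref{lemB} (i) and the convexity of $b$ give
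\begin{equation}\label{Tsmall}
|T(q)|\leq B(r_0)\,(|q|/r_0)^{\theta\nu}\leq n\,e^{\nu(b(|q|)-\alpha)}.
\end{equation}

We need the following case of H\"ormander's theorem \cite[Thm. 4.4.2]{hormander}. Let $\phi$ be subharmonic on $\C$ and let $G$ be smooth with compact support. Assume that $|G|^2e^{-\phi}$ is integrable. Then there is a $v$ with $\partial v/\partial\bar z=G$ and
$$\int_\C|v|^2e^{-\phi}(1+|z|^2)^{-2}\leq\int_\C|G|^2e^{-\phi}.$$

\begin{lemma}\label{lemS}
For $n$ large, there is an $S\in\mathcal M_n$ such that
\begin{itemize}
\item[(i)] $S-T$ vanishes at $q=0$ to an order greater than $\theta'\nu-2$,
\item[(ii)] $|S(q)|\leq e^{\nu(b(|q|)-\alpha/2)}$ for $r_2\leq|q|\leq5\rho$,
\item[(iii)] $|S(q)|\leq e^{\nu M}|g(q)|^\nu$ whenever $0<|q|<1$ and $J(q)\in\overline{\Omega(2\rho)}$.
\end{itemize}
\end{lemma}

\begin{pf}
Define a function $\Psi$ on $\C$ by $\Psi=U$ on $\Omega(r_3)$, and by
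$$\Psi(J(q))=b(r_3)+\theta'\log(|q|/r_3)-\log|g(q)|\qquad(0<|q|\leq r_3).$$
By Proposition \ref{disc}, $\Psi\circ J+\log|g|$ is a convex function of $\log|q|$ on $0<|q|<\rho_*$. So $\Psi$ is subharmonic. We also have $\Psi\leq U$, and $\Psi(z)=(1-\theta')\log|z|+O(1)$ at infinity.

Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ for $|q|\leq r_3$ and to $0$ for $|q|\geq r_4$. The series $f$ has no zero in $|q|\leq\rho$. We may thus define a smooth function $P$ on $\C$ by $P=0$ on $\Omega(r_4)$, and by
$$P\circ J=\frac{\chi\,T}{f^\ell g^N}\qquad(0<|q|\leq r_4).$$
The function $G=\partial P/\partial\bar z$ is supported in the image of $r_3\leq|q|\leq r_4$, and on this annulus $\Psi\circ J=V$. By \eqref{modulus} and \eqref{Tsmall}, we have $|G|\leq Cn\,e^{\nu(\Psi-\alpha)}$. H\"ormander's theorem with $\phi=2\nu\Psi$ provides a $v$ such that $Q=P-v$ is entire and
\begin{equation}\label{L2}
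\int_\C|v|^2e^{-2\nu\Psi}(1+|z|^2)^{-2}\leq Cn^2e^{-2\alpha\nu}.
\end{equation}
Set $S=f^\ell g^NQ(J)$.

The function $v$ is holomorphic for $|z|$ large. By \eqref{L2}, its Laurent series only involves powers $z^i$ with $i<(1-\theta')\nu+1$. Near $q=0$ we have $S-T=-f^\ell g^Nv(J)$, and $N>\nu-1$. This proves (i). In particular $S$ vanishes at $q=0$, so $Q$ is a polynomial of degree less than $N$.

On the annulus $r_1\leq|q|\leq6\rho$ we have $\Psi\circ J\leq V$, hence
$$|S|\,e^{-\nu b(|q|)}\leq|T|\,e^{-\nu b(|q|)}+C\,|v(J)|\,e^{-\nu\Psi(J)}.$$
By \eqref{Tsmall} and \eqref{L2}, the left-hand side has $L^2$ norm at most $Cne^{-\alpha\nu}$ on this annulus. We obtain (ii) from the mean value inequality for $|S|^2$, applied on discs of fixed radius on which $b(|q|)$ varies by less than $\alpha/4$.

On $\Omega(\rho)$ we have $Q=-v$ and $\Psi\leq M$. By \eqref{L2} and the mean value inequality, $|Q|\leq Cn\,e^{\nu(M-\alpha)}$ on the compact subset $\overline{\Omega(2\rho)}$. With \eqref{modulus} this gives (iii).

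Finally, replacing the coefficients of $Q$ by their real parts preserves (i), (ii) and (iii).
\end{pf}

\begin{prop}\label{lower}
For $n$ large, $W=E-S$ has constant term $1$ and nonnegative coefficients, and $W_j=0$ for $1\leq j\leq\theta\nu$.
\end{prop}

\begin{pf}
By Lemma \ref{lemS} (i), we have $W_0=1$, $W_j=0$ for $1\leq j\leq\theta\nu$, and $W_j=B_j$ for $\theta\nu<j\leq\theta'\nu-2$. For larger $j$ we compare $|S_j|$ with $B_j$. Put $x=j/\nu$.

\smallskip
{\bf Case (i):} $\theta'\nu-2<j\leq\dot b(5\rho)\,\nu$. For $n$ large, the radius $r$ with $\dot b(r)=x$ lies in $[r_2,5\rho]$. Cauchy's inequality, Lemma \ref{lemS} (ii) and Lemma \ref{lemB} (ii) give
$$|S_j|\,r^j\leq e^{\nu(b(r)-\alpha/2)}\leq B_jr^j .$$

\smallskip
{\bf Case (ii):} $x>\dot b(5\rho)$, for codes. Here $x>1.38$. Every element of $\mathcal M_n$ satisfies $W_j=W_{n/4-j}$, so we may assume $x\leq3$.

For $|q|=1/10$ we have $|J(q)|\leq J(1/10)<214$. For $|q|=r\leq2\rho$ we have $|J(q)|\geq2/r-J(r)>260$. So Lemma \ref{lemS} (iii) applies on the circle $|q|=1/10$. As $M<2.503$, Cauchy's inequality gives
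$$\nu^{-1}\log|S_j|\leq M+4\log1.1+(x-1)\log10\leq2.89+(x-1)\log10 .$$
On the other hand, set ${\rm H}(t)=-t\log t-(1-t)\log(1-t)$. Then
$$\nu^{-1}\log B_j\geq24\,{\rm H}(x/6)-12\log2-\nu^{-1}\log(n+1).$$
The first bound is affine in $x$; it is less than $3.8$ at $x=1.38$ and less than $7.5$ at $x=3$. The function $24\,{\rm H}(x/6)-12\log2$ is concave, and exceeds $4.6$ and $8.3$ respectively at these two points. Hence $|S_j|\leq B_j$ for $n$ large.

\smallskip
{\bf Case (iii):} $x>\dot b(5\rho)$, for lattices. Here $x>1.15$. Write $q=e^{2\pi i\tau}$ and $y={\rm Im}\,\tau$. The form $S$ has weight $12\nu$, so $y^{6\nu}|S|$ is invariant under ${\rm SL}_2(\mathbb Z)$. We claim that
\begin{equation}\label{hecke}
y^{6\nu}|S|\leq e^{-1.7\,\nu}.
\end{equation}
It suffices to check this on the standard fundamental domain.

If $|q|\geq2\rho$, then $J(q)\in\overline{\Omega(2\rho)}$, and
$$y^6|g|\leq(3/\pi)^6\,e^{-6}\,\exp\gamma(e^{-\pi\sqrt3})<e^{-6}.$$
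As $M<4.24$, Lemma \ref{lemS} (iii) gives \eqref{hecke}.

If $|q|\leq2\rho$, we have $|S(q)|\leq3n\,e^{\nu b(|q|)}$. For $|q|\geq r_2$ this follows from Lemma \ref{lemS} (ii). For $|q|\leq r_2$, note that $|T(q)|\leq n\,e^{\nu b(|q|)}$, and that $S-T$ vanishes to order at least $\dot b(r_2)\nu$. Schwarz's lemma and the convexity of $b$ then give
$$|(S-T)(q)|\leq2n\,e^{\nu b(r_2)}(|q|/r_2)^{\dot b(r_2)\nu}\leq2n\,e^{\nu b(|q|)}.$$
Since $e^{\nu b(|q|)}=y^{-12\nu}$ and $y>1.79$, we obtain \eqref{hecke} again for $n$ large.

Now apply Cauchy's inequality with $y=3/(\pi x)$, and Lemma \ref{lemB} (ii). We find
$$|S_j|\leq e^{-1.7\,\nu}\Big(\frac{\pi ex}3\Big)^{6\nu},\qquad B_j\geq\frac1{n+j}\Big(\frac{\pi ex}6\Big)^{12\nu}.$$
Therefore
$$\frac{|S_j|}{B_j}\leq(n+j)\,e^{-1.7\,\nu}\Big(\frac{12}{\pi ex}\Big)^{6\nu}\leq\nu\,(24+x)\,e^{-0.4\,\nu}\Big(\frac{1.15}x\Big)^{6\nu}.$$
This is less than $1$ for $n$ large, uniformly in $x>1.15$.
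\end{pf}

\subsection{Conclusions}
Proposition \ref{lower} shows that $\liminf\,{\rm m}(n)/\nu\geq\theta$ for every $\theta<\theta_*$. With Proposition \ref{upper}, we conclude that ${\rm m}(n)/\nu$ tends to $\theta_*$. The numerical bounds are those of Propositions \ref{numlow} and \ref{numup}. This completes the proof of Theorem \ref{main}.

\end{document}
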